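# Universality of $C_2$-algebras and infinite dimensional cohomological varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caradot, Jiang and Lin attached to a vertex operator algebra $V$ a cohomological variety, built from the Yoneda algebra of the $C_2$-algebra $R(V)$. They raised the problem of the finite generation of this Yoneda algebra, which is the analogue of the Friedlander–Suslin theorem. We show that finite generation fails even for holomorphic vertex operator algebras, and that their cohomological varieties can have infinite dimension. This follows from a universality theorem: every finite dimensional commutative local algebra that is defined over a number field and satisfies $\mathfrak m^3=0$ is a retract of the $C_2$-algebra of a holomorphic vertex operator algebra.

## 1. Introduction

For a vertex operator algebra $V$, the quotient $R(V)=V/C_2(V)$ introduced by Zhu ([Z]) is a commutative algebra. Its maximal spectrum is Arakawa's associated variety ([Ar]). When $V$ is $C_2$-cofinite and of CFT type, $R(V)$ is finite dimensional and local, so this variety is a point. To measure the singularity of that point, Caradot, Jiang and Lin ([CJL1]) considered the Yoneda algebra
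$$H^*(R(V))=\operatorname{Ext}^*_{R(V)}(\mathbb C,\mathbb C).$$
They defined the cohomological scheme $\widetilde X^!_V$ and the cohomological variety $X^!_V$ as the prime and maximal spectra of its largest commutative quotient.

Their aim is a theory of support varieties like the one for finite groups ([Q]) and finite group schemes. That theory rests on the finite generation of cohomology, proved for finite group schemes by Friedlander and Suslin ([FS]). The corresponding question for $H^*(R(V))$, and with it the question whether $X^!_V$ is of finite type, is raised in the introduction and the final remarks of [CJL1]. The answer is positive when $R(V)$ is a complete intersection, as for the Virasoro minimal models. Lower bounds on $\dim X^!_V$ for rational affine vertex operator algebras are given in [CJL1], and the triplet algebras are studied in [CJL2].

For arbitrary local rings, finite generation was disproved by Roos ([R]), following Lemaire ([Le]). Anick ([An]) then found a ring with transcendental Poincaré series. Both phenomena occur with $\mathfrak m^3=0$, and the Poincaré series of any local ring is rationally related to that of a ring with $\mathfrak m^3=0$ ([AG]). The problem is thus whether rationality of $V$ keeps such rings out of $R(V)$. We prove that, over number fields, it excludes none of them.

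In Section 2 we obtain retracts of $R(V)$ by shifting the conformal grading. Section 3 contains the main construction and does not involve vertex algebras. There we realize any algebra with $\mathfrak m^3=0$ and rational structure constants as the invariants of a finite solvable group acting on $\mathbb C[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$. Section 4 transfers this to vertex operator algebras by orbifold theory. In Section 5 we estimate the number of generators of a Yoneda algebra, and in Section 6 we apply the results to cohomological varieties. The main result combines Theorems 4.2 and 6.1.

**Theorem.** *Let $(B,\mathfrak m)$ be a finite dimensional commutative local $\mathbb C$-algebra, defined over a number field, with $\mathfrak m^3=0$. Then $B$ is a retract of $R(V)$ for some holomorphic vertex operator algebra $V$.*

*In particular, there is a holomorphic $V$ such that $H^*(R(V))$ needs a generator in every positive degree and maps onto a polynomial ring in infinitely many variables. Its cohomological variety has infinite dimension.*

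Here holomorphic includes rational and $C_2$-cofinite. Since a holomorphic $V$ has only one simple module, no condition on the representation category of a strongly rational vertex operator algebra can force its cohomological variety to be of finite type (Corollary 6.2).

## 2. Retracts of the $C_2$-algebra

All vertex operator algebras are complex and of CFT type. We write $Y(u,x)=\sum u_nx^{-n-1}$. The subspace $C_2(V)$ is spanned by the $u_{-2}v$, and the product of $R(V)$ is induced by $u_{-1}v$. We call $V$ **strongly rational** if it is simple, self-contragredient, rational and $C_2$-cofinite. We call it **holomorphic** if moreover $V$ is its only simple module.

### 2.1. Retracts and cohomological schemes

Let $B$ be a finite dimensional commutative local $\mathbb C$-algebra. Put $H^*(B)=\operatorname{Ext}_B^*(\mathbb C,\mathbb C)$, and let $H^*(B)^{ab}$ be its quotient by the ideal generated by all $\xi\eta-\eta\xi$. Set $\widetilde X^!_B=\operatorname{Spec}H^*(B)^{ab}$. Thus $\widetilde X^!_V=\widetilde X^!_{R(V)}$.

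An object $B$ of a category is a **retract** of $R$ if there are morphisms $B\to R\to B$ whose composite is the identity.

**Lemma 2.1.** *If $B$ is a retract of $R$, then $H^*(B)$ is a retract of the graded algebra $H^*(R)$, and $\widetilde X^!_B$ is a retract of $\widetilde X^!_R$. In particular, $\widetilde X^!_B$ is a closed subscheme of $\widetilde X^!_R$.*

*Proof.* The assignments $B\mapsto H^*(B)$ and $B\mapsto\widetilde X^!_B$ are functors ([CJL1, Section 3]), and functors preserve retracts. $\square$

### 2.2. Shifted gradings

The next construction gives the weight zero algebra of a shifted vertex operator algebra in the sense of Dong and Mason ([DM]). It is analogous to the chiral rings of [LVW].

**Definition 2.2.** A vector $h\in V_1$ is a **shift** if $h_0$ is diagonalizable and the eigenvalues of $D=L(0)-h_0$ are nonnegative rational numbers. We write $B(V,h)=\operatorname{Ker}D$.

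**Proposition 2.3.** *Let $h$ be a shift of a $C_2$-cofinite $V$. Then $B(V,h)$, with the product $u_{-1}v$, is a retract of $R(V)$. The operator $D$ induces a nonnegative grading of $H^*(R(V))$ whose degree zero part is $H^*(B(V,h))$.*

*Proof.* The operator $h_0$ is a derivation of all the products $u_nv$. If $u$ and $v$ have $D$-degrees $d$ and $d'$, then $u_nv$ therefore has $D$-degree $d+d'-n-1$. So $C_2(V)$ is $D$-graded and lies in degrees at least $1$.

Hence $R(V)$ is a nonnegatively graded algebra whose degree zero part is $B(V,h)$. The inclusion of this part and the projection onto it give the retraction. The last assertion follows by taking the degree zero part of the bar complex. $\square$

If a finite group $\Gamma$ of automorphisms fixes $h$, then $h$ is a shift of $V^\Gamma$ and
$$B(V^\Gamma,h)=B(V,h)^\Gamma.\tag{2.1}$$

For a finite set $\Sigma$, put
$$P_\Sigma=\mathbb C[x_s\mid s\in\Sigma]/(x_s^2\mid s\in\Sigma).$$
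The **monomial group** $(\mathbb C^\times)^\Sigma\rtimes\mathfrak S_\Sigma$ acts on $P_\Sigma$ by rescaling and permuting the variables.

**Example 2.4.** Let $L$ be the root lattice $A_1$ or $E_8$, let $\alpha$ be a root, and let $h=\frac12\alpha(-1)\mathbf 1\in V_L$. On the Fock module generated by $e^\beta$, the lowest eigenvalue of $D$ is $\frac12(\beta,\beta-\alpha)$, attained only on $\mathbb Ce^\beta$. By the Cauchy–Schwarz inequality, this number is positive unless $\beta=0$ or $\beta=\alpha$. So $h$ is a shift, and
$$B(V_L,h)=\mathbb C\mathbf 1\oplus\mathbb Ce^\alpha\cong\mathbb C[x]/(x^2).$$

Choose $\varpi$ in the dual lattice with $(\varpi,\alpha)=1$. For $z\in\mathbb C^\times$, the automorphism $z^{\varpi(0)}$ fixes $h$ and multiplies $e^\alpha$ by $z$. These automorphisms and the permutations of the factors give a faithful action of the monomial group on $V_L^{\otimes\Sigma}$. The sum $h_\Sigma$ of the copies of $h$ is an invariant shift, and there is an equivariant isomorphism
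$$B(V_L^{\otimes\Sigma},h_\Sigma)\cong P_\Sigma .$$

## 3. Invariants of finite monomial groups

In this section we prove the following result.

**Theorem 3.1.** *Let $(B,\mathfrak m)$ be a finite dimensional commutative local $\mathbb C$-algebra, defined over $\mathbb Q$, with $\mathfrak m^3=0$. There are a finite set $\Sigma$ and a finite solvable subgroup $\Gamma$ of the monomial group such that $B\cong P_\Sigma^\Gamma$.*

We first write $B$ as the invariants of an algebra attached to a directed graph. We then identify that algebra with a span of monomials in $P_\Sigma$.

### 3.1. Algebras of arrows

Let $Y$ be a finite set with a **height** function $\operatorname{ht}:Y\to\mathbb F_5$. For $m\in\{1,2\}$, an **arrow of length $m$** is a pair $(y,y')$ with $\operatorname{ht}y'-\operatorname{ht}y=m$.

For a set $\mathcal E$ of arrows, let $B(\mathcal E)$ be the commutative algebra with basis $\{1\}\cup\mathcal E$ and with
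$$(y,y')\cdot(y',y'')=(y,y'')$$
whenever both factors have length one and $(y,y'')\in\mathcal E$. All products of two arrows not given by this rule, in either order, are zero. Any product of three arrows is zero, so the algebra is associative.

A **symmetry** of $\mathcal E$ is a permutation of $Y$ that adds a constant to the height and preserves $\mathcal E$. Symmetries act on $B(\mathcal E)$ by automorphisms.

**Proposition 3.2.** *For $B$ as in Theorem 3.1, there are a set of arrows $\mathcal E$ and a solvable group $G$ of symmetries such that $B\cong B(\mathcal E)^G$.*

*Proof.* Working over $\mathbb Q$, write $\mathfrak m=B_1\oplus B_2$ with $B_2=\mathfrak m^2$. We claim that there are bases $(u_i)$ of $B_1$ and $(w_k)$ of $B_2$ such that
$$u_iu_j=\sum_kn_{ij}^kw_k,\qquad n_{ij}^k\in\mathbb Z_{\ge0}.$$
This is clear if $B_2=0$. Otherwise, there is a rational $x\in B_1$ with $x^2\ne0$. Choose a rational basis $(w_k)$ with $x^2=\sum_kw_k$, and a rational basis $(u_i)$ whose vectors are all close to $x$. Then all $n_{ij}^k$ are close to $1$. Multiplying the $u_i$ by a common denominator proves the claim.

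Let $\mathcal T$ be a set having $n_{ij}^k$ elements of type $(i,j,k)$ for each $i\le j$ and each $k$. Write $(i_\tau,j_\tau,k_\tau)$ for the type of $\tau$. Put $\mathsf A=\mathbb F_5^{\mathcal T}$. Let $\mathsf S$ be the $\mathbb F_5$-vector space with basis the symbols $\mathsf u_i$, $\mathsf w_k$ and $\mathsf z_{\sigma\tau}$, where $\{\sigma,\tau\}$ runs over the two-element subsets of $\mathcal T$. Define a quadratic map $Q:\mathsf A\to\mathsf S$ by
$$2Q(a)=\sum_\tau a_\tau^2(\mathsf w_{k_\tau}-\mathsf u_{i_\tau}-\mathsf u_{j_\tau})+\sum_{\{\sigma,\tau\}}a_\sigma a_\tau\,\mathsf z_{\sigma\tau}.$$
Then
$$\#\{a\in\mathsf A\mid 2Q(a)=\mathsf w_k-\mathsf u_i-\mathsf u_j\}=2n_{ij}^k.\tag{3.1}$$
Indeed, the $\mathsf z$-coordinates show that a solution has at most one nonzero entry $a_\tau$. The $\mathsf w$-coordinates give $a_\tau=\pm1$ and $k_\tau=k$. The $\mathsf u$-coordinates then give $\{i_\tau,j_\tau\}=\{i,j\}$.

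Put $Y=\mathbb F_5\times\mathsf A\times\mathsf S$, with the first coordinate as height. The **label** of an arrow from $(t,a,b)$ to $(t',a',b')$ is
$$b'-b-\frac{Q(a'-a)}{t'-t}\in\mathsf S .$$
Let $\mathcal E$ consist of the arrows of length one labelled by some $\mathsf u_i$ and the arrows of length two labelled by some $\mathsf w_k$.

Write $Q(a,v)$ for the symmetric bilinear map with $Q(a,a)=Q(a)$. Let $G$ be generated by the translations of $Y$ and the maps
$$g_v(t,a,b)=\bigl(t,\ a+tv,\ b+2Q(a,v)+tQ(v)\bigr),\qquad v\in\mathsf A.$$
This is a finite analogue of Bargmann's extension of the Galilei group ([Ba]). Every element of $G$ has the form
$$(t,a,b)\mapsto(t+e,\ a+f(t),\ b+f'(t,a)),$$
so $G$ is solvable.

Translations preserve labels. So does $g_v$, because
$$\frac{Q(a+tv)}{t}=\frac{Q(a)}t+2Q(a,v)+tQ(v)\qquad(t\neq0).$$
Thus $G$ consists of symmetries of $\mathcal E$. A translation followed by a suitable $g_v$ takes an arrow of length $m$ and label $\ell$ to the arrow from $(0,0,0)$ to $(m,0,\ell)$. Hence the $G$-orbits of arrows are classified by length and label.

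It follows that $B(\mathcal E)^G$ has the basis $1,\hat u_i,\hat w_k$, where $\hat u_i$ and $\hat w_k$ are the sums of the arrows of $\mathcal E$ labelled $\mathsf u_i$ and $\mathsf w_k$. The coefficient of $\hat w_k$ in $\hat u_i\hat u_j$ is the coefficient of the arrow from $(0,0,0)$ to $(2,0,\mathsf w_k)$. A factorization of this arrow through $(1,a,b)$ has the labels
$$b-Q(a)\qquad\text{and}\qquad\mathsf w_k-b-Q(a).$$
By (3.1), these are $(\mathsf u_i,\mathsf u_j)$ for exactly $2n_{ij}^k$ pairs $(a,b)$. Either factor of $\hat u_i\hat u_j$ can supply the first arrow, also when $i=j$. Therefore
$$\hat u_i\hat u_j=4\sum_kn_{ij}^k\hat w_k,$$
and $u_i\mapsto\frac12\hat u_i$, $w_k\mapsto\hat w_k$ is the required isomorphism. $\square$

### 3.2. Arrows as square-free monomials

**Proposition 3.3.** *Let $G$ be a group of symmetries of $\mathcal E$. There are a finite $G$-set $\Sigma$ and a finite $G$-stable subgroup $T\subset(\mathbb C^\times)^\Sigma$ such that $B(\mathcal E)\cong P_\Sigma^T$ as algebras with a $G$-action.*

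*Proof.* Consider the lattice with $G$-action
$$M=\Bigl\{(\kappa,\beta)\in\mathbb Z^{\mathbb F_5}\oplus\mathbb Z^Y\ \Big|\ \kappa_t-\kappa_{t+1}=\sum_{\operatorname{ht}y=t}\beta_y\ \text{ for all }t\Bigr\}.$$
We identify an arrow $(y,y')$ of length $m$ with the element of $M$ for which $\beta=e_{y'}-e_y$ and $\kappa$ is the indicator function of $\{\operatorname{ht}y+1,\dots,\operatorname{ht}y+m\}$. The sum of two arrows is an arrow exactly when both have length one and one of them ends where the other starts. The sum is then their composite.

Let $\Sigma$ be the following $G$-stable set of linear forms on $M$:

- (a) $\kappa_t$ for $t\in\mathbb F_5$, and $\kappa_{\operatorname{ht}p}-\beta_p$ for $p\in Y$;
- (b) $\kappa_t+\kappa_{t+2}$ for $t\in\mathbb F_5$;
- (c) $\kappa_{t+1}+\beta_p-\beta_q$ for each arrow $(p,q)\notin\mathcal E$ of length one, where $t=\operatorname{ht}p$;
- (d) $\kappa_t+\kappa_{t+3}-\beta_p+\beta_q$ for each arrow $(p,q)\notin\mathcal E$ of length two, where $t=\operatorname{ht}p$.

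The forms (a) show that evaluation embeds $M$ into $\mathbb Z^\Sigma$. We claim that
$$M\cap\{0,1\}^\Sigma=\{0\}\cup\mathcal E.\tag{3.2}$$

The forms (a) and (b) take the value $0$ or $1$ on every arrow. The values of (c) and (d) on an arrow $(y,y')$ are listed below. We normalize heights so that $\operatorname{ht}p=0$, and a bracket equals $1$ if its condition holds and $0$ otherwise.

| $(\operatorname{ht}y,\operatorname{ht}y')$ | (c) | (d) |
|---|---|---|
| $(0,1)$ | $1-[y=p]-[y'=q]$ | $[y=p]$ |
| $(0,2)$ | $1-[y=p]$ | $[y=p]+[y'=q]$ |
| $(1,2)$ | $[y=q]$ | $[y'=q]$ |
| $(1,3)$ | $[y=q]$ | $1$ |
| $(2,3),\ (2,4)$ | $0$ | $1-[y=q]$ |
| $(3,4)$ | $0$ | $0$ |
| $(3,0),\ (4,0)$ | $[y'=p]$ | $1-[y'=p]$ |
| $(4,1)$ | $1-[y'=q]$ | $1$ |

Each of these forms takes a value outside $\{0,1\}$ on the arrow $(p,q)$ and on no other arrow. So an arrow lies in $\{0,1\}^\Sigma$ if and only if it belongs to $\mathcal E$.

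Now let $(\kappa,\beta)\in M\cap\{0,1\}^\Sigma$. By (a) and (b), $\kappa$ is the indicator function of a subset of $\mathbb F_5$ containing no two elements that differ by $2$. This subset is empty, a single element, or two consecutive elements.

By (a), the entries $\beta_p$ with $\operatorname{ht}p=t$ all lie in $\{-1,0\}$ if $\kappa_t=0$, and all lie in $\{0,1\}$ if $\kappa_t=1$. Their sum is $\kappa_t-\kappa_{t+1}$. So they all vanish if $\kappa_t=\kappa_{t+1}$, and otherwise exactly one is nonzero. Hence $(\kappa,\beta)$ is zero or an arrow. This proves (3.2).

The abelian group $\mathbb Z^\Sigma/M$ is finitely generated and $\{0,1\}^\Sigma$ is finite. There is therefore an integer $r\geq1$ such that
$$(M+r\mathbb Z^\Sigma)\cap\{0,1\}^\Sigma=M\cap\{0,1\}^\Sigma .$$
Let $T\subset(\mathbb C^\times)^\Sigma$ be the character group of $\mathbb Z^\Sigma/(M+r\mathbb Z^\Sigma)$. It is finite and $G$-stable.

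By (3.2), $P_\Sigma^T$ has as a basis the monomials $x^v$ with $v\in\{0\}\cup\mathcal E$. For $v,v'\in\mathcal E$, the product $x^vx^{v'}$ equals $x^{v+v'}$ if $v+v'\in\mathcal E$, and is zero otherwise. This is the multiplication of $B(\mathcal E)$, and the identification is $G$-equivariant. $\square$

*Proof of Theorem 3.1.* Take $\mathcal E$ and $G$ from Proposition 3.2, and $\Sigma$ and $T$ from Proposition 3.3. Let $\Gamma$ be the semidirect product of $T$ with the image of $G$ in $\mathfrak S_\Sigma$. It is finite and solvable, and $P_\Sigma^\Gamma\cong B(\mathcal E)^G\cong B$. $\square$

## 4. The $C_2$-algebras of orbifolds

We use the following known results.

**Theorem 4.1.** *Let $\Gamma$ be a finite solvable group of automorphisms of a strongly rational vertex operator algebra $U$.*

1. *([Mi], [CM], [Mc]) The subalgebra $U^\Gamma$ is strongly rational.*
2. *([DLM], [DNR]) If $U$ is holomorphic, it has a unique simple $g$-twisted module $U(g)$ for each $g\in\Gamma$. Assume that $U(g)$ has positive lowest weight for $g\neq1$. Then the category of $U^\Gamma$-modules is the centre of $\mathrm{Vec}_\Gamma^{\omega(U)}$ for a class $\omega(U)\in H^3(\Gamma,\mathbb C^\times)$. For diagonal actions, $\omega(U\otimes U')=\omega(U)\omega(U')$.*
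3. *([EG], [HKL], [DRX]) If moreover $\omega(U)=1$, then $U^\Gamma$ has a holomorphic extension $U^\Gamma\oplus N$, where $N$ is a direct sum of $U^\Gamma$-submodules of the $U(g)$ with $g\ne1$.*

The extension in (3) corresponds to the Lagrangian algebra $\mathbb C[\Gamma]$ in the centre of $\mathrm{Vec}_\Gamma$.

**Theorem 4.2.** *Let $(B,\mathfrak m)$ be a finite dimensional commutative local $\mathbb C$-algebra, defined over a number field, with $\mathfrak m^3=0$. Then $B$ is a retract of $R(V)$ for a strongly rational $V$ of either of the following kinds:*

1. *the fixed point subalgebra of a tensor power of $L_{\widehat{\mathfrak{sl}}_2}(1,0)$ under a finite solvable group;*
2. *a holomorphic vertex operator algebra.*

*If $B$ is defined over $\mathbb Q$, then in both cases one can arrange that $B\cong B(V,h)$ for a shift $h$.*

*Proof.* Write $B=B_K\otimes_K\mathbb C$ for a number field $K\subset\mathbb C$, and let $\mathfrak m_K$ be the maximal ideal of $B_K$. The complexification of the $\mathbb Q$-algebra $\mathbb Q\oplus\mathfrak m_K$ is
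$$\mathbb C\oplus\bigoplus_{\sigma:K\to\mathbb C}\mathfrak m_K\otimes_{K,\sigma}\mathbb C .$$
The summands indexed by $\sigma$ are ideals, so this algebra has $B$ as a retract. We may therefore assume that $B$ is defined over $\mathbb Q$. By Proposition 2.3, it suffices to prove the last assertion. Choose $\Sigma$ and $\Gamma$ as in Theorem 3.1.

(1) We have $L_{\widehat{\mathfrak{sl}}_2}(1,0)=V_{A_1}$. The algebra $V=(V_{A_1}^{\otimes\Sigma})^\Gamma$ is strongly rational by Theorem 4.1(1). By Example 2.4 and (2.1), $B(V,h_\Sigma)\cong P_\Sigma^\Gamma\cong B$.

(2) Put $U=V_{E_8}^{\otimes\Sigma}=V_\Lambda$, where $\Lambda=E_8^{\oplus\Sigma}$. This is holomorphic. Let $1\ne g\in\Gamma$, and let $\nu$ be the isometry of $\Lambda$ induced by $g$.

We recall the structure of $U(g)$ from [BK]. It is a direct sum of $\nu$-twisted Fock modules with weights $\lambda\in(\Lambda\otimes\mathbb Q)^\nu$. On such a summand $L(0)$ is diagonalizable, with rational eigenvalues, the lowest being $\rho_\nu+\frac12(\lambda,\lambda)$. If $\nu\ne1$, then $\rho_\nu>0$. If $\nu=1$, then $\rho_\nu=0$ and the weights $\lambda$ form a nontrivial coset of $\Lambda$. Hence there is an $\epsilon>0$ such that $L(0)\geq\epsilon$ on $U(g)$ for all $g\ne1$.

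Regard $h_\Sigma$ as an element of $(\Lambda\otimes\mathbb Q)^\nu$. Its zero mode acts on the summand of weight $\lambda$ by $(h_\Sigma,\lambda)$. Completing the square gives
$$L(0)-(h_\Sigma)_0\ \ge\ -\tfrac12(h_\Sigma,h_\Sigma)\quad\text{on }U(g).$$

Choose a multiple $m$ of $|\Gamma|$ with $(m-1)\epsilon>\frac12(h_\Sigma,h_\Sigma)$, and let $\Gamma$ act diagonally on $U^{\otimes m}$. The simple twisted modules are the $U(g)^{\otimes m}$. Since $|\Gamma|$ annihilates $H^3(\Gamma,\mathbb C^\times)$, we have $\omega(U^{\otimes m})=1$. Theorem 4.1(3) gives a holomorphic vertex operator algebra
$$V=(U^{\otimes m})^\Gamma\oplus N .$$

Put $h=h_\Sigma\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1\in V_1$ and $D=L(0)-h_0$. On $U(g)^{\otimes m}$ with $g\neq1$, and hence on $N$, the eigenvalues of $D$ are at least
$$(m-1)\epsilon-\tfrac12(h_\Sigma,h_\Sigma)>0.$$
On $U^{\otimes m}$ they are nonnegative, and the kernel of $D$ is $P_\Sigma\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1$. So $h$ is a shift of $V$, and $B(V,h)\cong P_\Sigma^\Gamma\cong B$. $\square$

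## 5. Generators of the Yoneda algebra when $\mathfrak m^3=0$

The method of this section is due to Lemaire, Roos and Löfwall ([Le], [R], [Lö]), and our example is a variant of Roos's. We give the proofs because we need generators in infinitely many even degrees.

Write $B=\mathbb C\oplus B_1\oplus B_2$ with $B_2=\mathfrak m^2$. The algebra $H^*(B)$ is the cohomology of the cobar algebra $T(B_1^*\oplus B_2^*)$, up to conventions of sign and order that do not affect what follows. Every letter has cohomological degree one. The differential $\partial$ vanishes on $B_1^*$, and on $B_2^*$ it is the injection $B_2^*\to B_1^*\otimes B_1^*$ dual to the multiplication.

The number $j$ of letters from $B_2^*$ gives a second grading $H^*(B)=\bigoplus_{j\ge0}H^{(j)}$. Its degree zero part is
$$H^{(0)}=B^!=T(B_1^*)/I,\qquad I=(\partial B_2^*).\tag{5.1}$$
Let $\mathcal Q^*(B)=H^{>0}(B)/H^{>0}(B)^2$ be the space of indecomposables.

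**Lemma 5.1.** *For every $n$, we have $\dim\mathcal Q^n(B)\ge\dim\operatorname{Tor}_3^{B^!}(\mathbb C,\mathbb C)_{n+1}$.*

*Proof.* The minimal resolution of $\mathbb C$ over $B^!$ begins with
$$B^!\otimes B_2^*\to B^!\otimes B_1^*\to B^!.$$
If $K$ is the kernel of the left map, then $\operatorname{Tor}_3^{B^!}(\mathbb C,\mathbb C)=K/B^!_{>0}K$.

Choose bases $(\xi_i)$ of $B_1^*$ and $(\zeta_k)$ of $B_2^*$. A cochain of degree $n$ with $j=1$ is uniquely of the form
$$z=\sum_ka_k\zeta_k+\sum_iz_i\xi_i,$$
where $a_k\in(B_1^*)^{\otimes(n-1)}$ and each $z_i$ has $j=1$. Put $\rho(z)=\sum_k\bar a_k\otimes\zeta_k\in B^!\otimes B_2^*$. We have
$$\partial z=(-1)^{n-1}\sum_ka_k\,\partial\zeta_k+\sum_i(\partial z_i)\xi_i .$$
The elements $\partial z_i$ range over $I_n$, and $\rho(z)\in K$ means that $\sum_ka_k\,\partial\zeta_k\in I\otimes B_1^*$. Thus $\rho$ maps the cocycles onto $K_{n+1}$.

The differential of a word with $j=2$ has two terms. One has its initial factor in $I$, and the other ends with a letter from $B_1^*$. So $\rho$ vanishes on coboundaries. It also vanishes on $H^{(1)}B_1^*$, and it maps $B_1^*H^{(1)}$ into $B^!_{>0}K$. These two subspaces span the decomposable classes with $j=1$, which proves the lemma. $\square$

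**Proposition 5.2.** *Let $B$ be the $13$-dimensional algebra*
$$\mathbb C[a,b,c,d,y]\big/\bigl((a,b)^2+(c,d)^2+(y^2,\ (a+c)y)+(a,b,c,d,y)^3\bigr).$$
*Then $\mathcal Q^n(B)\ne0$ for every $n\ge1$, and there is a surjection of graded algebras*
$$H^*(B)\twoheadrightarrow\mathbb C[z_2,z_4,z_6,\dots],\qquad\deg z_n=n.$$

*Proof.* Let $\alpha,\beta,\gamma,\delta,\eta$ be the basis dual to $a,b,c,d,y$. By (5.1), $B^!$ is the enveloping algebra of the Lie superalgebra $\mathfrak a$ with these five odd generators and the relations
$$[\alpha,\gamma]=[\alpha,\delta]=[\beta,\gamma]=[\beta,\delta]=0,\qquad[\beta,\eta]=[\delta,\eta]=[\alpha-\gamma,\eta]=0 .$$

Grade $\mathfrak a$ by the degree in $\eta$. The part $\mathfrak g$ of degree zero is the product of the free Lie superalgebras on $F=\langle\alpha,\beta\rangle$ and $F'=\langle\gamma,\delta\rangle$. The part $M$ of degree one is the $\mathfrak g$-module generated by $\eta$ subject to $\beta\eta=\delta\eta=0$ and $\alpha\eta=\gamma\eta$.

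Put $m_r=\alpha^r\eta$. Since $\alpha$ anticommutes with $\gamma$ and $\delta$, we get $\gamma m_r=(-1)^rm_{r+1}$ and $\delta m_r=0$. Thus $m_r=\pm\gamma^r\eta$, and so $\beta m_r=0$. Conversely, these formulas together with $\alpha m_r=m_{r+1}$ define a $\mathfrak g$-module satisfying the relations. Hence the $m_r$, $r\ge0$, form a basis of $M$.

The Chevalley–Eilenberg complex shows that the part of $\operatorname{Tor}_3^{B^!}(\mathbb C,\mathbb C)=H_3(\mathfrak a)$ of degree one in $\eta$ is $H_2(\mathfrak g,M)$. Tensoring the length one resolutions of $\mathbb C$ over $T(F)$ and $T(F')$, we see that $H_*(\mathfrak g,M)$ is the homology of
$$0\to F\otimes F'\otimes M\to(F\oplus F')\otimes M\to M\to0 .$$
As $\beta$ and $\delta$ annihilate $M$, the element $\beta\otimes\delta\otimes m_r$ is a cycle in the top term. It gives a nonzero class of internal degree $r+3$. By Lemma 5.1, $\mathcal Q^{r+2}(B)\ne0$ for all $r\ge0$. Also $\mathcal Q^1(B)=B_1^*\neq0$.

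Finally, $H^*(B)$ is the enveloping algebra of a graded Lie superalgebra $\pi$ ([Av, Theorem 10.2.1]), and $\pi/[\pi,\pi]=\mathcal Q^*(B)$. The surjection from $\pi$ onto the abelian Lie algebra $\mathcal Q^{\mathrm{even}}(B)$ induces a surjection $H^*(B)\to\operatorname{Sym}\mathcal Q^{\mathrm{even}}(B)$. Keeping one variable in each positive even degree completes the proof. $\square$

## 6. The cohomological varieties of holomorphic VOAs

For a shift $h$ of $V$, let $H^{n,d}$ be the part of $H^n(R(V))$ of $D$-degree $d$, and put
$$P_{V,h}(t,z)=\sum_{n,d}\dim H^{n,d}\,t^nz^d .$$

**Theorem 6.1.**

1. *There is a holomorphic $V$ such that $H^*(R(V))$ needs a generator in every positive degree and $\widetilde X^!_V$ contains $\operatorname{Spec}\mathbb C[z_2,z_4,\dots]$ as a closed subscheme. In particular, $H^*(R(V))$ is not finitely generated, $\widetilde X^!_V$ is not Noetherian, and $X^!_V$ has infinite dimension.*
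2. *Let $Z\subset\mathbb A^n$ be any subscheme defined by quadratic forms with algebraic coefficients. There is a holomorphic $V$ such that $Z$ is a retract of $\widetilde X^!_V$.*
3. *There is a holomorphic $V$ with a shift $h$ such that $P_{V,h}(t,z)$ is transcendental over $\mathbb C(t,z)$.*

*Each statement also holds for fixed point subalgebras as in Theorem 4.2(1).*

*Proof.* (1) Apply Theorem 4.2 to the algebra $B$ of Proposition 5.2. By Lemma 2.1, $H^*(R(V))$ maps onto $H^*(B)$, and hence onto $\mathbb C[z_2,z_4,\dots]$. The second surjection factors through $H^*(R(V))^{ab}$. In particular, $X^!_V$ contains closed affine spaces of every finite dimension.

(2) Put $B_1=\mathbb C^n$, and let $B_2^*\subset\operatorname{Sym}^2B_1^*$ be the span of the given forms. The dual of this inclusion is the multiplication of an algebra $B=\mathbb C\oplus B_1\oplus B_2$ defined over a number field. By (5.1), $B^!$ is a retract of $H^*(B)$, and
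$$(B^!)^{ab}=\operatorname{Sym}(B_1^*)/(B_2^*)=\mathcal O(Z).$$
So $Z$ is a retract of $\widetilde X^!_B$. Now apply Theorem 4.2 and Lemma 2.1.

(3) By [An], there is an algebra $B$ over $\mathbb Q$ with $\mathfrak m^3=0$ whose Poincaré series $\sum_n\dim H^n(B)\,t^n$ is transcendental. Realize it as $B(V,h)$. By Proposition 2.3, this series is $P_{V,h}(t,0)$.

Since $R(V)$ is finite dimensional, $P_{V,h}\in\mathbb Z[z^{1/e}][[t]]$ for some $e$. Suppose that it satisfied a nonzero polynomial equation over $\mathbb C[t,z^{1/e}]$. Dividing by a power of $z^{1/e}$ and setting $z=0$ would give such an equation for $P_{V,h}(t,0)$, a contradiction. $\square$

Every projective scheme is cut out by quadrics after a Veronese embedding. So (2) applies to a cone over any projective scheme defined over a number field.

**Corollary 6.2.** *For every strongly rational $W$ there is a strongly rational $W'$ with the same braided category of modules such that $X^!_{W'}$ has infinite dimension. Holomorphic examples exist for every sufficiently large central charge divisible by $8$.*

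*Proof.* Let $V$ be as in Theorem 6.1(1), and put $W'=W\otimes V$. As $V$ is holomorphic, the module category is unchanged. The algebra $R(V)$ is a retract of $R(W')\cong R(W)\otimes R(V)$ ([CJL1, Section 3]), so Lemma 2.1 applies. For the second statement, take for $W$ a tensor power of $V_{E_8}$. $\square$

**Remarks 6.3.**

(1) The number field hypothesis in Theorem 4.2 is necessary whenever $R(V)$ is defined over $\overline{\mathbb Q}$, as it is for the algebras constructed in part (1). Indeed, the idempotent endomorphisms of $R=R(V)$ then form a variety over $\overline{\mathbb Q}$. If two of them, $e$ and $e'$, are close, then $e'$ restricts to an isomorphism $e(R)\to e'(R)$. So the isomorphism class of the image is constant on each connected component, and each component has a $\overline{\mathbb Q}$-point.

(2) The algebra $R(L_{\widehat{\mathfrak{sl}}_2}(1,0))$ is Gorenstein with Hilbert series $1+3t+t^2$, hence Koszul. The Yoneda algebras of its tensor powers are thus generated in degree one. Theorem 6.1 therefore shows that finite generation of $H^*(R(V))$ is not inherited by fixed points under a finite solvable group.

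(3) Our results concern extensions over $R(V)$, not extensions in the category of $V$-modules. They do not decide whether $H^*(R(V))$ is finitely generated for all rational affine or lattice vertex operator algebras. We also do not know whether Theorem 4.2 extends to positively graded algebras with $\mathfrak m^3\ne0$.
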